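\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\Inv}{\mathcal{P}_\sigma(\mS)}
\newcommand{\LIN}{\mathrm{LIN}}
\newcommand{\rr}{\mathrm{r}}
\newcommand{\udim}{\overline{\dim}_B}
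\newcommand{\rdim}{\overline{\dim}_R}
\newcommand{\mmd}{\overline{\mathrm{mdim}}_M}
\newcommand{\mbd}{\overline{\mathrm{mdim}}_B}

\begin{document}
\title{Exact rates of analog compression for subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gutman and \'Spiewak showed that compressing all stationary processes carried by a subshift of $[0,1]^\Z$, with Borel compressors and $(L,\alpha)$-H\"older decompressors, requires a rate of at least $\alpha$ times the upper metric mean dimension. They asked for which subshifts this bound is attained as $L\to\infty$. We prove that for the $L^p$ rate it is attained by every subshift, for all $\alpha\in(0,1]$ and $p\in[1,\infty)$. For the almost lossless rate equality can fail. We determine that rate for every subshift, together with the uniform and the zero-error rates. For linear compressors and finite $p$ we halve their upper bound on the $L^p$ and almost lossless rates, and for the $L^2$ rate we also replace mean box dimension in it by metric mean dimension. The resulting constant $\frac1{1-\alpha}$ is optimal for every $\alpha\in(0,1)$.
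\end{abstract}
\maketitle

\section{Introduction}
\subsection{Overview}
In the theory of analog compression initiated by Wu and Verd\'u \cite{WV}, a block of $n$ real samples is encoded by $k$ real numbers, and one seeks the least ratio $k/n$ compatible with a prescribed regularity of the code. Gutman and \'Spiewak \cite{GS} studied a worst-case form of this problem. All that is known about the source is that it is stationary and that its trajectories lie in a subshift $\mS\subset[0,1]^\Z$. The decompressor has to be $\alpha$-H\"older, with a constant $L$ that does not grow with the block length.

The main theorem of \cite{GS} bounds the resulting rates from below by $\alpha\,\mmd(\mS)$, where $\mmd$ is the upper metric mean dimension of Lindenstrauss and Weiss \cite{LW}. The general upper bounds found there, in the limit $L\to\infty$, are $\alpha$ and $\frac2{1-\alpha}\mbd(\mS)$, where $\mbd$ is the mean box dimension. Equality in the lower bound was established for subshifts of metric mean dimension one and for subshifts of sparse signals. The paper ends by asking for which subshifts equality holds, possibly after taking the infimum over $L$ \cite[Section 10]{GS}.

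We show that, after taking this infimum, it holds for all of them:
\[
\inf_{L>0}\ \sup_{\mu\in\Inv}\ \sup_{\eps>0}\ \rr^{L^p}_{\mB-\mH^p_{L,\alpha}}(\mu,\eps)=\alpha\,\mmd(\mS).
\]
Thus metric mean dimension has an operational meaning for an arbitrary subshift. The lower bound of \cite{GS} also covers the almost lossless rate, and one would like the same identity there. It is false: we give a subshift of metric mean dimension zero whose almost lossless rate is as large as that of the full shift. We find the correct formula, and we also compute the other two rates listed in the Main Question of \cite{GS}. Each of the four rates is $\alpha$ times a dimension of $\mS$, and no two of the four dimensions agree in general.

The proofs separate dynamics from geometry. First we show that the words to be encoded lie in sets whose covering numbers obey one bound at all scales simultaneously, with constants depending on $\mS$ but not on the source. Then we cover such sets by H\"older images of cubes, with a H\"older constant independent of the dimension. A linear version of the second step gives sharp upper bounds for linear compressors.

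\subsection{Organization of the paper}
Sections \ref{s:not}--\ref{s:dim} fix the notation, the rates and the dimensions. The results are stated in Section \ref{s:main}, illustrated in Section \ref{s:ex} and compared with earlier work in Section \ref{s:rel}. They are proved in Section \ref{s:proofs}, and Section \ref{s:end} records what remains open. The appendices contain an auxiliary matrix construction and the calculations for the examples.

\section{Notation}\label{s:not}
Logarithms are in base $2$. A \textbf{subshift} is a nonempty closed subset $\mS\subset[0,1]^\Z$ invariant under the shift $\sigma$, and $\Inv$ is the set of its invariant Borel probability measures. We write $\pi_n(x)=(x_0,\dots,x_{n-1})$ and $\mu_n=(\pi_n)_*\mu$. The subshift $\mS_0\subset\mS$ is the closure of the union of the supports of all $\mu\in\Inv$.

For $x\in\R^n$ and $0<p<\infty$ put $\|x\|_p=(\frac1n\sum_i|x_i|^p)^{1/p}$, and let $\|x\|_\infty=\max_i|x_i|$. These quantities increase with $p$. The usual Euclidean norm is $|x|=\sqrt n\,\|x\|_2$. For a set $I$ of indices, $x_I$ is $x$ with the coordinates outside $I$ set to zero.

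For $j\ge0$ divide $[0,1]$ into $2^j$ intervals $[a2^{-j},(a+1)2^{-j})$, adding the point $1$ to the last one. Products of these intervals are the \textbf{cubes of level $j$}. For $A\subset[0,1]^n$, let $N_j(A)$ be the number of cubes of level $j$ that meet $A$. Let $q_j(x)$ be the lower corner of the cube of level $j$ containing $x$.

\section{Analog compression rates}\label{s:rates}
We use the definitions of \cite{GS}. Among maps between finite-dimensional unit cubes, $\mB$ is the class of Borel maps and $\LIN$ the class of restrictions of linear maps. The class $\mH^p_{L,\alpha}$ consists of the maps with $\|g(u)-g(u')\|_p\le L\|u-u'\|_p^\alpha$. Call a matrix \textbf{admissible} if its entries are nonnegative and its row sums are at most $1$. Such a matrix belongs to $\LIN$ and does not increase $\|\cdot\|_\infty$.

\begin{defn}
A $\mC-\mD$ \textbf{code} of length $n$ and rate $k/n$ is a pair $f\colon[0,1]^n\to[0,1]^k$, $g\colon[0,1]^k\to[0,1]^n$ with $f\in\mC$ and $g\in\mD$. Each number below is the upper limit, as $n\to\infty$, of the least rate of a $\mC-\mD$ code of length $n$ with the stated property.
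\begin{itemize}
\item The \textbf{$L^p$ rate} $\rr^{L^p}_{\mC-\mD}(\mu,\eps)$, for $p<\infty$: $\int\|x-g(f(x))\|_p^p\,d\mu_n(x)\le\eps^p$.
\item The \textbf{almost lossless rate} $\rr_{\mC-\mD}(\mu,\eps)$: $\mu_n\{x:g(f(x))\ne x\}\le\eps$.
\item The \textbf{uniform rate} $\rr_{\mC-\mD}(\mS,\eps)$: the last inequality holds for all $\mu\in\Inv$.
\end{itemize}
\end{defn}

For given $\mS$, $\alpha\in(0,1]$ and $p\in[1,\infty]$ we abbreviate
\begin{align*}
\rho_1(\mC)&=\inf_{L>0}\sup_{\mu\in\Inv}\sup_{\eps>0}\rr^{L^p}_{\mC-\mH^p_{L,\alpha}}(\mu,\eps), &
\rho_2(\mC)&=\inf_{L>0}\sup_{\mu\in\Inv}\sup_{\eps>0}\rr_{\mC-\mH^p_{L,\alpha}}(\mu,\eps),\\
\rho_3(\mC)&=\inf_{L>0}\sup_{\eps>0}\rr_{\mC-\mH^p_{L,\alpha}}(\mS,\eps), &
\rho_4(\mC)&=\inf_{L>0}\rr_{\mC-\mH^p_{L,\alpha}}(\mS,0).
\end{align*}
Statements about $\rho_1$ always assume $p<\infty$. Clearly $\rho_1\le\rho_2\le\rho_3\le\rho_4$. The infimum over $L$ is taken last, so one H\"older constant must serve all sources, all accuracies and all large block lengths.

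\section{Mean dimensions}\label{s:dim}
A cube of level $j$ has $\|\cdot\|_\infty$-diameter at most $2^{-j}$, and a set of diameter less than $2^{-j}$ meets at most $2^n$ such cubes. So the upper box dimension, the upper metric mean dimension and the mean box dimension of \cite[Section 4]{GS} are given by
\[
\udim A=\limsup_{j\to\infty}\frac{\log N_j(A)}j,\qquad
\mmd(\mS)=\limsup_{j\to\infty}\frac{h_j}j,\qquad
\mbd(\mS)=\lim_{n\to\infty}\frac{\udim\pi_n(\mS)}n,
\]
where $h_j=\lim_n\frac1n\log N_j(\pi_n(\mS))$. The limits in $n$ exist by subadditivity.

\begin{defn}
For a family $\mM\subset\Inv$ let
\[
R_B(\mM)=\sup_{0<\eps<1}\ \limsup_{n\to\infty}\ \inf\Big\{\frac{\udim B}n:\ B\subset[0,1]^n\text{ compact},\ \mu_n(B)\ge1-\eps\text{ for all }\mu\in\mM\Big\}.
\]
For a single measure, $R_B(\mu)$ is the Minkowski-dimension compression rate of \cite{WV} in the limit $\eps\to0$. Set
\[
D_1=\mmd(\mS),\quad D_2=\max\Big\{\mmd(\mS),\sup_{\mu\in\Inv}R_B(\mu)\Big\},\quad D_3=R_B(\Inv),\quad D_4=\mbd(\mS_0).
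\]
\end{defn}

The rate-distortion function $R_{\mu,p}(\delta)$ is the infimum of $I(X;Y)/m$ over all $m$ and all random vectors $X,Y\in[0,1]^m$ with $X\sim\mu_m$ and $\E\|X-Y\|_p^p\le\delta^p$. The rate-distortion dimension is $\rdim(\mu)=\limsup_{\delta\to0}R_{\mu,2}(\delta)/\log\frac1\delta$.

\begin{prop}\label{p:chain}
$D_1\le D_2\le D_3\le D_4\le\mbd(\mS)$.
\end{prop}
\begin{proof}
Everything follows from the definitions except $D_1\le D_3$. The variational principle of Lindenstrauss and Tsukamoto \cite{LT}, in the form of \cite[Section 7.2]{GS}, says that $D_1=\limsup_{\delta\to0}\sup_{\mu}R_{\mu,1}(\delta)/\log\frac1\delta$. Let $B\subset[0,1]^m$ be compact with $\mu_m(B)\ge1-\eps$ for all $\mu\in\Inv$. For $X\sim\mu_m$, conditioning on whether $X\in B$ gives
\[
mR_{\mu,1}(2^{-j})\le H(q_j(X))\le1+\log N_j(B)+\eps mj .
\]
Hence $D_1\le\frac1m\udim B+\eps$, and the claim follows.
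\end{proof}

\section{Main results}\label{s:main}
The Main Question of \cite{GS} is to calculate the four worst-case rates of Section \ref{s:rates}. Our starting point is the main result of that paper.

\begin{thm}[{\cite[Section 5.1]{GS}}]\label{t:GS}
For every subshift and every $\alpha\in(0,1]$, one has $\rho_1(\mB)\ge\alpha\,\mmd(\mS)$ for $p\in[1,\infty)$ and $\rho_2(\mB)\ge\alpha\,\mmd(\mS)$ for $p\in[1,\infty]$.
\end{thm}

\subsection{Borel compressors}
\begin{thm}\label{t:borel}
Let $\mS\subset[0,1]^\Z$ be a subshift, $\alpha\in(0,1]$ and $p\in[1,\infty]$. Then $\rho_i(\mB)=\alpha D_i$ for $i=1,2,3,4$. That is,
\begin{align*}
\rho_1(\mB)&=\alpha\,\mmd(\mS), & \rho_2(\mB)&=\alpha\max\Big\{\mmd(\mS),\sup_{\mu\in\Inv}R_B(\mu)\Big\},\\
\rho_3(\mB)&=\alpha\,R_B(\Inv), & \rho_4(\mB)&=\alpha\,\mbd(\mS_0).
\end{align*}
\end{thm}

The codes that achieve $\rho_1(\mB)$ depend on neither $\mu$ nor $p$, and they reproduce every word of $\pi_n(\mS)$ to within $\eps$ in each coordinate. The theorem tells exactly when Theorem \ref{t:GS} is tight.

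\begin{cor}
The first inequality of Theorem \ref{t:GS} is always an equality. The second is an equality if and only if $R_B(\mu)\le\mmd(\mS)$ for every $\mu\in\Inv$.
\end{cor}

If $\mmd(\mS)=\mbd(\mS)$, all four rates coincide by Proposition \ref{p:chain}. For instance, both dimensions of the full shift over a compact alphabet $E\subset[0,1]$ equal $\udim E$ \cite[Section 4.3]{GS}, so all its rates equal $\alpha\,\udim E$.

\subsection{Linear compressors}
For $\alpha<1$, the bound on $\rho_1(\LIN)$ and $\rho_2(\LIN)$ in \cite[Section 5.2]{GS} is $\frac2{1-\alpha}\mbd(\mS)$. We improve it as follows.

\begin{thm}\label{t:lin}
Let $\mS\subset[0,1]^\Z$ be a subshift and $\alpha\in(0,1)$.
\begin{enumerate}[\rm(a)]
\item If $p=2$, then $\rho_1(\LIN)\le\frac1{1-\alpha}\mmd(\mS)$ and $\rho_2(\LIN)\le\frac1{1-\alpha}D_2$.
\item If $p\in[1,\infty)$, then $\rho_1(\LIN)\le\rho_2(\LIN)\le\frac1{1-\alpha}\mbd(\mS_0)$.
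\end{enumerate}
\end{thm}

For every $\alpha$ these bounds are attained by subshifts of positive dimension (Example \ref{e:sharp}).

\subsection{A fixed ergodic source}
The lower bound of \cite[Section 9.1]{GS} for a single process is also tight when the process is ergodic.

\begin{thm}\label{t:erg}
Let $\mu$ be an ergodic shift-invariant probability measure on $[0,1]^\Z$. Then
\[
\inf_{L>0}\sup_{\eps>0}\rr^{L^2}_{\mB-\mH^2_{L,\alpha}}(\mu,\eps)=\alpha\,\rdim(\mu),\qquad
\inf_{L>0}\sup_{\eps>0}\rr^{L^2}_{\LIN-\mH^2_{L,\alpha}}(\mu,\eps)\le\frac{\rdim(\mu)}{1-\alpha},
\]
for $\alpha\in(0,1]$ and $\alpha\in(0,1)$ respectively.
\end{thm}

\section{Examples}\label{s:ex}
The claims of this section are verified in Appendix \ref{a:ex}.

\subsection{Sums and unions of periodic signals}
Each inequality in $D_1\le D_2\le D_3\le D_4$ can be as strict as possible.

\begin{example}\label{e:four}
For $m\ge1$, let $P_m$ be the set of $m$-periodic sequences with values in $[0,2^{-m}]$. Let $P'_m$ be the set of $m^2$-periodic sequences with values in $[0,2^{-m}]$ that vanish outside some $m$ consecutive residues modulo $m^2$.
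\begin{enumerate}[(i)]
\item For $\mS=\{\sum_mz^{(m)}:z^{(m)}\in P_m\}$ we have $(D_1,D_2,D_3,D_4)=(0,1,1,1)$.
\item For $\mS=\bigcup_mP_m$ we have $(D_1,D_2,D_3,D_4)=(0,0,1,1)$.
\item For $\mS=\bigcup_mP'_m$ we have $(D_1,D_2,D_3,D_4)=(0,0,0,1)$.
\end{enumerate}
In (i), $\mmd(\mS)=0$ while $\rho_2(\mB)=\alpha$. So the almost lossless rate is not determined by metric mean dimension.
\end{example}

\subsection{Sparse signals over a countable alphabet}
\begin{example}\label{e:sharp}
Fix $\alpha\in(0,1)$ and integers $1\le K\le N$. Put $r_j=2^{-j}$, $\delta_j=r_j^{1/\alpha}/j$ and $E=\bigcup_{j\ge1}(\delta_j\Z\cap[0,r_j])$. Let $\mS$ consist of the sequences in $E^\Z$ with at most $K$ nonzero terms among any $N$ consecutive ones. Then
\[
\mmd(\mS)=\mbd(\mS)=(1-\alpha)\frac KN,\qquad \rho_1(\LIN)=\rho_2(\LIN)=\frac KN\quad\text{for all }p\in[1,\infty).
\]
\end{example}

\section{Related works}\label{s:rel}
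Wu and Verd\'u \cite{WV} bound the almost lossless rate of a fixed source in terms of $R_B$, when the H\"older constant may depend on the block length. The factor $\frac1{1-\alpha}$ for linear compressors is theirs; see also \cite{SRAB}. As explained in \cite[Section 8]{GS}, their result does not give a uniform $L$. Theorem \ref{t:lin} does. The zero-error rate is different, since there the factor $2$ is needed \cite[Section 6.2]{GS}.

With Borel decompressors, Rezagah, Jalali, Erkip and Poor \cite{RJEP} achieve the rate $\rdim(\mu)$ linearly, and a converse for Gaussian compressors and a class of mixing sources is proved in \cite{GS25}. Theorem \ref{t:erg} approaches this rate with uniformly H\"older decompressors as $\alpha\to0$. Geiger and Koch \cite{GK} found processes for which recovery with vanishing distortion is cheaper than lossless recovery with Lipschitz decoders. Example \ref{e:four}(i) is a worst-case counterpart of this phenomenon.

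The closest geometric result is due to Balka and Keleti \cite{BK}: if $X$ and $Y$ are compact metric spaces and $\dim_HX>\alpha\,\udim Y$, then $Y$ is an $\alpha$-H\"older image of a subset of $X$. See also \cite{KMZ,BZ}. Our Lemma \ref{l:borel} is a version for cubes in which the constant does not depend on the dimension. Like their proof, ours orders a tree of coverings and passes through the unit interval. The uniformity comes from using a Gilbert--Varshamov packing as the set of digits.

For linear maps we use a union bound over scales in the manner of Hunt and Kaloshin \cite{HK}. A suitably normalized Gaussian matrix or orthogonal projection does not map the cube into the cube without a loss depending on $n$, so we need other matrices. We combine stable random matrices, as in Indyk's sketches \cite{I}, with the expander construction of Guruswami, Lee and Razborov \cite{GLR} and of Guruswami, Lee and Wigderson \cite{GLW}. Appendix \ref{a:spread} adapts their spread-boosting argument.

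\section{Proofs of the main results}\label{s:proofs}

\subsection{Thin sets}
Call a nonempty Borel set $A\subset[0,1]^n$ \textbf{$(s,C)$-thin} if
\[
\log N_j(A)\le n(sj+C)\qquad\text{for all }j\ge0 .
\]
The point of the next lemma is that $C$ does not depend on $J$, $\mM$ or $\eps$.

\begin{lem}\label{l:thin}
Let $s>\mmd(\mS)$. There is $C\ge1$, depending only on $\mS$ and $s$, with the following properties.
\begin{enumerate}[\rm(a)]
\item For every $J$, the set $q_J(\pi_n(\mS))$ is $(s,C)$-thin for all large $n$.
\item Let $\mM\subset\Inv$ be nonempty with $R_B(\mM)<s$, and let $\eps\in(0,1)$. For all large $n$ there is an $(s,C)$-thin set $A\subset\pi_n(\mS)$ with $\mu_n(A)\ge1-\eps$ for every $\mu\in\mM$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $C\ge1$ with $h_j\le sj+C-1$ for all $j\geq0$. For every $J$ and all large $n$ we then have
\begin{equation}\label{eq:coarse}
\log N_j(\pi_n(\mS))\le n(sj+C)\qquad(0\le j\le J).
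\end{equation}
Since $N_j(q_J(\pi_n(\mS)))=N_{\min(j,J)}(\pi_n(\mS))$, this proves (a).

For (b), choose $s_0>R_B(\mM)$ and $\eta\in(0,1)$ with $s_0+2\eta\le s$. There are $m$ and a compact $B\subset[0,1]^m$ such that $\udim B<s_0m$ and $\mu_m(B)\ge1-\eps\eta$ for all $\mu\in\mM$. Fix $J$ with $\log N_j(B)\le s_0mj$ for $j>J$.

Cut a word of length $n$ into $\ell=\lfloor n/m\rfloor$ blocks of length $m$ and a remainder. Let $A$ be the set of words in $\pi_n(\mS)$ with at most $\eta\ell$ blocks outside $B$. By stationarity and Markov's inequality, $\mu_n(A)\ge1-\eps$ for $\mu\in\mM$. There are at most $2^\ell$ choices for the positions of the blocks outside $B$. So for $j>J$ and $n\ge m/\eta$,
\[
\log N_j(A)\le\ell+\ell s_0mj+(\eta\ell m+m)j\le n(sj+1).
\]
The levels $j\le J$ are covered by \eqref{eq:coarse}.
\end{proof}

\subsection{Proof of Theorem \ref{t:borel}}
\begin{lem}\label{l:borel}
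Let $\alpha\in(0,1]$, $s>0$, $C\ge0$ and $R>\alpha s$. There are $L$ and $n_0$, depending only on these four numbers, with the following property. If $n\ge n_0$, $k=\lceil Rn\rceil$ and $A\subset[0,1]^n$ is $(s,C)$-thin, then there are a Borel map $f\colon[0,1]^n\to[0,1]^k$ and a map $g\colon[0,1]^k\to[0,1]^n$ such that $g(f(x))=x$ for $x\in A$ and
\[
\|g(u)-g(u')\|_\infty\le L\|u-u'\|_1^\alpha\qquad(u,u'\in[0,1]^k).
\]
In particular, $g\in\mH^p_{L,\alpha}$ for every $p\in[1,\infty]$.
\end{lem}
\begin{proof}
Choose $s'>s$ with $\alpha s'<R$, and then $\theta\in(0,\frac1{8e})$ so small that $(8e\theta)^{-R}\ge\theta^{-\alpha s'}$. Put
\begin{equation}\label{eq:L}
L=2^{1+C/s'}\theta^{-\alpha},\qquad n_0=\lceil1/(s'-s)\rceil .
\end{equation}

\emph{Step 1: from $A$ to the unit interval.} Order the cubes of each level linearly, in such a way that if $Q$ precedes $Q'$, then all subcubes of $Q$ precede the subcubes of $Q'$ of the same level. For $x\in A$, let $a_j(x)$ be the number of cubes of level $j$ that meet $A$ and precede the cube containing $x$. Define the Borel function
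\[
\phi(x)=\sum_{j\ge1}2^{-j}\frac{a_j(x)}{N_j(A)}\in[0,1).
\]
Let $x,y\in A$ be distinct, and choose $j\ge1$ with $2^{-j}<\|x-y\|_\infty\le2^{1-j}$. The two points lie in different cubes of level $j$, say $a_j(x)<a_j(y)$. By the choice of the orders, $a_i(x)\le a_i(y)$ for all $i$. Therefore
\begin{equation}\label{eq:phi}
|\phi(x)-\phi(y)|\ge\frac{2^{-j}}{N_j(A)}\ge2^{-n(s'j+C)}\ge\Big(2^{-1-C/s'}\|x-y\|_\infty\Big)^{s'n}.
\end{equation}

\emph{Step 2: from the unit interval to $[0,1]^k$.} Let $\{c_0,\dots,c_{M-1}\}$ be a maximal $4\theta$-separated subset of $([0,1]^k,\|\cdot\|_1)$. The balls of radius $4\theta$ around these points cover the cube, and each has volume $(8\theta k)^k/k!\le(8e\theta)^k$. Thus $M\ge(8e\theta)^{-k}\ge\theta^{-\alpha s'n}>1$. For $t\in[0,1)$ with greedy base $M$ expansion $t=\sum_{i\ge1}t_iM^{-i}$, set
\[
\psi(t)=(1-\theta)\sum_{i\ge1}\theta^{i-1}c_{t_i}\in[0,1]^k .
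\]
Suppose that $t$ and $t'$ first differ in the $i$-th digit. Then $|t-t'|\le M^{1-i}\le\theta^{(i-1)\alpha s'n}$, while
\[
\|\psi(t)-\psi(t')\|_1\ge(1-\theta)\theta^{i-1}\cdot4\theta-\theta^i\ge\theta^i .
\]
It follows that
\begin{equation}\label{eq:psi}
|t-t'|\le\Big(\theta^{-\alpha}\|\psi(t)-\psi(t')\|_1^\alpha\Big)^{s'n}.
\end{equation}

\emph{Step 3: the code.} Let $f=\psi\circ\phi$ on $A$ and $f=0$ elsewhere. Combining \eqref{eq:phi} and \eqref{eq:psi} and taking roots of order $s'n$, we get $\|x-y\|_\infty\le L\|f(x)-f(y)\|_1^\alpha$ for $x,y\in A$. Define the coordinates of $g$ by the McShane formula
\[
g(u)_a=\min\Big\{1,\ \inf_{x\in A}\big(x_a+L\|u-f(x)\|_1^\alpha\big)\Big\}.
\]
Since $\|u-u'\|_1^\alpha$ is a metric, each coordinate satisfies the required H\"older bound. The preceding inequality gives $g(f(x))=x$ on $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:borel}]
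\emph{Upper bounds.} Fix $i$, $s>D_i$ and $R>\alpha s$. It suffices to show that $\rho_i(\mB)\le R$. For $i\le3$ we have $s>D_1$ by Proposition \ref{p:chain}. Take $C$ from Lemma \ref{l:thin} and then $L$ from Lemma \ref{l:borel}. This $L$ depends only on $\mS,\alpha,s,R$.

For $i=1$, given $\eps>0$ choose $J$ with $2^{-J}\le\eps$, and apply Lemma \ref{l:borel} to $q_J(\pi_n(\mS))$. The code $(f\circ q_J,g)$ returns $q_J(x)$ for each $x\in\pi_n(\mS)$, so its error is at most $\eps$. For $i=2$ and $i=3$, apply Lemma \ref{l:borel} to the set given by Lemma \ref{l:thin}(b), with $\mM=\{\mu\}$ and $\mM=\Inv$ respectively.

For $i=4$, choose $s_0<s$, $m$ and $C\geq0$ such that $\log N_j(\pi_m(\mS_0))\le s_0mj+C$ for all $j$. For large $n$,
\[
\log N_j(\pi_n(\mS_0))\le\lceil n/m\rceil(s_0mj+C)\le n(sj+C)\qquad(j\ge0).
\]
So Lemma \ref{l:borel} applies to $\pi_n(\mS_0)$, which has full measure for every $\mu_n$.

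\emph{Lower bounds.} Theorem \ref{t:GS} gives $\rho_1(\mB)\ge\alpha D_1$ and $\rho_2(\mB)\ge\alpha D_1$. The rest follows by the argument of \cite{WV} and \cite[Appendix F]{GS}. If $g$ is $\alpha$-H\"older, then $B=g([0,1]^k)$ is compact, satisfies $\udim B\le k/\alpha$, and contains every correctly decoded word. Hence $\rho_2(\mB)\ge\alpha R_B(\mu)$ for each $\mu$, and $\rho_3(\mB)\ge\alpha D_3$. If the error probability is zero for all $\mu\in\Inv$, then the closed set $B$ contains $\pi_n(\operatorname{supp}\mu)$ for all $\mu$, and so it contains $\pi_n(\mS_0)$. Hence $\rho_4(\mB)\ge\alpha D_4$.
\end{proof}

\begin{rem}\label{r:speed}
Suppose that $h_j\le D_1j+C-1$ for all $j$. For large $L$, take $s'=D_1+2C/\log L$, $s\in(D_1,s')$ and $\theta^{-\alpha}=\sqrt L/2$. The constant in \eqref{eq:L} is then at most $L$, and the proof gives
\[
\alpha D_1\le\sup_{\mu\in\Inv}\sup_{\eps>0}\rr^{L^p}_{\mB-\mH^p_{L,\alpha}}(\mu,\eps)\le\alpha D_1+O(1/\log L).
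\]
For $\mS=\{0,1\}^\Z$ and $p=1$, the middle term is at least a positive multiple of $1/\log L$ \cite[Section 6.1]{GS}. So this error term has the right order, and the infimum over $L$ cannot be omitted from Theorem \ref{t:borel}.
\end{rem}

\subsection{Proof of Theorem \ref{t:lin}(a)}
The following lemma is proved in Appendix \ref{a:spread}. It says that a few admissible measurements detect every vector that is concentrated on few coordinates.

\begin{lem}\label{l:spread}
For $\eta,\gamma\in(0,1)$ there is $C_0$ such that, for all large $n$, some admissible matrix $G$ with $n$ columns and at most $\eta n$ rows satisfies
\[
\|v\|_2\le C_0\big(\|v\|_{1/2}+n^{-1/2}|Gv|\big)^{1-\gamma}\qquad\text{for all }v\in[-1,1]^n .
\]
\end{lem}

\begin{lem}\label{l:lin}
Let $\alpha\in(0,1)$, $s>0$, $C\ge0$ and $\frac s{1-\alpha}<R<1$. There are $L$ and a sequence $\eps_n\to0$, depending only on these four numbers, with the following property. If $n$ is large, $A\subset[0,1]^n$ is $(s,C)$-thin and $\nu$ is a Borel probability measure on $A$, then some $\LIN-\mH^2_{L,\alpha}$ code $(F,g)$ of rate at most $R$, with $F$ admissible, satisfies $\nu\{x:g(Fx)\ne x\}\le\eps_n$.
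\end{lem}
\begin{proof}
Choose $\eta,\gamma>0$ so small that $\alpha'=\alpha/(1-\gamma)<1$ and $\kappa=(R-4\eta)(1-\alpha')-s>0$. Take $G$ and $C_0$ from Lemma \ref{l:spread}.

\emph{The matrix.} Let $\xi$ be the inverse square of a standard normal variable, that is, a L\'evy variable. Its density is bounded by $1$. For independent copies $\xi_i$ and numbers $a_i\ge0$, the sum $\sum a_i\xi_i$ has the law of $(\sum\sqrt{a_i})^2\xi$. Let $H$ be a matrix with $n$ columns and independent entries distributed as $\xi/n^2$, with so many rows that $G$ and $H$ have $\lfloor Rn\rfloor$ rows in total. For large $n$, $H$ has at least $(R-2\eta)n$ rows.

Each row sum of $H$ has the law of $\xi$. Fix $M$ with $\PP(\xi>M)\le\eta/2$. The event $\mathcal E$ that at most $\eta n$ row sums exceed $M$ has probability tending to $1$. Replace the rows with sum exceeding $M$ by zero, divide by $M$, and place the result below $G$. This gives an admissible random matrix $F$.

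Let $v\ne0$ have positive and negative parts $v^\pm$. The coordinates of $Hv$ are independent, with the law of $\|v^+\|_{1/2}\,\xi_1-\|v^-\|_{1/2}\,\xi_2$. One of the two coefficients is at least $\|v\|_{1/2}/4$, so
\begin{equation}\label{eq:small}
\PP\big(|(Hv)_a|\le\tau\big)\le8\tau/\|v\|_{1/2}\qquad(\tau>0).
\end{equation}
Choose $L\ge4$ so large that $L'=(L/4C_0)^{1/(1-\gamma)}-2$ is positive and
\[
\big(16M/(L'\sqrt\eta)\big)^{R-4\eta}\le2^{-C-2}.
\]

\emph{One word against all others.} Call $x\in A$ \emph{good} if $\|x-y\|_2\le L\|F(x-y)\|_2^\alpha$ for all $y\in A$. For each $j$, fix a set $Y_j\subset A$ with one point in each cube of level $j$ that meets $A$.

Fix $x$, and suppose that $\mathcal E$ holds and that some $y\in A$ violates the inequality. Choose $t=2^{-j}$, $j\ge0$, with $L(t/2)^\alpha<\|x-y\|_2\le Lt^\alpha$. Then $\|F(x-y)\|_2<t$. Let $y'\in Y_j$ lie in the same cube as $y$, and put $v=x-y'$. Then
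\[
|Fv|\le2t\sqrt n,\qquad\|v\|_2\ge Lt^\alpha/2-t\ge Lt^\alpha/4 .
\]
Lemma \ref{l:spread} gives $\|v\|_{1/2}\ge L't^{\alpha'}$. At most $\eta n$ coordinates of $Fv$ exceed $2t/\sqrt\eta$ in modulus, and at most $\eta n$ rows of $H$ were discarded. So at least $(R-4\eta)n$ coordinates of $Hv$ have modulus at most $2Mt/\sqrt\eta$. For a fixed $v$ with $\|v\|_{1/2}\ge L't^{\alpha'}$, by \eqref{eq:small} this event has probability at most
\[
2^n\Big(\frac{16M\,t^{1-\alpha'}}{L'\sqrt\eta}\Big)^{(R-4\eta)n}\le2^{-(C+1)n}\,2^{-j(s+\kappa)n}.
\]
Since $\#Y_j\le2^{n(sj+C)}$, summing over $y'$ and $j$ shows that $x$ fails to be good with probability at most
\[
\eps_n=\PP(\mathcal E^c)+2^{-n}\sum_{j\ge0}2^{-j\kappa n}\longrightarrow0 .
\]

\emph{The decompressor.} Goodness is a closed condition on the pair $(x,F)$. By Fubini's theorem, for some realization of $F$ the good points have $\nu$-measure at least $1-\eps_n$. On this set $F$ has an $(L,\alpha)$-H\"older inverse. By Minty's theorem \cite{Mi}, an $(L,\alpha)$-H\"older map from a subset of one Hilbert space into another extends to the whole space with the same $L$ and $\alpha$. Composing the extension with the nearest-point projection onto $[0,1]^n$ gives $g$.
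\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lin}(a)]
The identity code has rate $1$, so it is enough to show $\rho_i(\LIN)\le R$ whenever $i\in\{1,2\}$, $s>D_i$ and $\frac s{1-\alpha}<R<1$. Take $C$ from Lemma \ref{l:thin} and $L$ from Lemma \ref{l:lin}, and fix $\mu\in\Inv$.

For $i=2$, apply Lemma \ref{l:lin} to the set $A$ of Lemma \ref{l:thin}(b), with $\mM=\{\mu\}$ and $\nu=\mu_n(\cdot\,|A)$. The error probability is at most $\eps+\eps_n$, and $\eps$ is arbitrary.

For $i=1$, apply it to $A=q_J(\pi_n(\mS))$ and $\nu=(q_J)_*\mu_n$. Outside a set of $\mu_n$-measure at most $\eps_n$ we have $g(Fq_J(x))=q_J(x)$, and hence
\begin{equation}\label{eq:err}
\|g(Fx)-x\|_2\le L2^{-J\alpha}+2^{-J}.
\end{equation}
Taking $J$ large and then $n$ large makes the $L^2$ error arbitrarily small.
\end{proof}

\subsection{Proof of Theorem \ref{t:lin}(b)}
For $p\ne2$ we cannot rely on an extension theorem, so we build the decompressor one scale at a time. Fix $s>\mbd(\mS_0)$ and $R>\frac s{1-\alpha}$. Choose $m$ so large that $B=\pi_m(\mS_0)$ and $k_0=\lfloor Rm\rfloor$ satisfy
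\[
\udim B<sm,\qquad(1-\alpha)k_0-sm\ge2\alpha p+2 .
\]
The constants $C_1,C_2,\dots$ below depend only on $B,m,\alpha,p,s,R$.

\emph{One block.} Let $F_0$ be a $k_0\times m$ matrix with independent entries uniform on $[0,1/m]$. It is admissible, and $\PP(\|F_0v\|_\infty\le\tau)\le(2m\tau/\|v\|_\infty)^{k_0}$ for $v\ne0$. Writing $t=2^{-j}$, call $x\in B$ \emph{$j$-good} if
\[
\|x-y\|_\infty\le t^{\alpha-1}\big(\|F_0(x-y)\|_\infty+4t\big)\qquad\text{for all }y\in B .
\]
If $y$ violates this, the quantity in parentheses lies in $[4t,1)$, and so in $[4\cdot2^{-i},8\cdot2^{-i})$ for some $0\le i\le j$. Fix in advance one point of $B$ in each cube that meets $B$, and let $y'$ be the point chosen in the cube of level $i$ containing $y$. Then
\[
\|F_0(x-y')\|_\infty\le9\cdot2^{-i},\qquad\|x-y'\|_\infty\ge3t^{\alpha-1}2^{-i}.
\]
Therefore every $x\in B$ satisfies
\begin{equation}\label{eq:bad}
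\PP(x\text{ is not $j$-good})\le\sum_{i\le j}N_i(B)\,(6mt^{1-\alpha})^{k_0}\le C_1t^{2\alpha p+2}.
\end{equation}
Define a map $[0,1]^{k_0}\to[0,1]^m$ whose $a$-th coordinate at $u$ is
\[
\min\Big\{1,\ \inf_{x\ j\text{-good}}\big(x_a+t^{\alpha-1}\|u-F_0x\|_\infty\big)\Big\}.
\]
This map is $t^{\alpha-1}$-Lipschitz for $\|\cdot\|_\infty$. For $j$-good $x$, its value at $F_0x$ is within $4t^\alpha$ of $x$.

\emph{Many blocks.} Cut words of length $n$ into $\ell=\lfloor n/m\rfloor$ blocks and a remainder. Let $F$ act by independent copies of $F_0$ on the blocks and by the identity on the remainder. Its rate tends to $k_0/m\le R$. Let $g_j$ act by the corresponding maps just defined on the blocks and by the identity on the remainder. Then $g_j$ is $C_22^{j(1-\alpha)}$-Lipschitz for $\|\cdot\|_p$.

For $x\in\pi_n(\mS_0)$, let $Z_b(x)$ be the sum of $2^{j\alpha p}$ over those $j\ge0$ for which the $b$-th block of $x$ is not $j$-good for its own matrix. For fixed $x$ these variables are independent. By \eqref{eq:bad} and Minkowski's inequality, $(\E Z_b^2)^{1/2}\le2\sqrt{C_1}$. Chebyshev's inequality gives
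\[
\PP\Big(\frac1\ell\sum_bZ_b(x)>2\sqrt{C_1}+1\Big)\le\frac{4C_1}\ell .
\]
Fix $\mu\in\Inv$. By Fubini's theorem there are a realization of $F$ and a Borel set $A$, with $\mu_n(A)\ge1-4C_1/\ell$, on which this average is at most $2\sqrt{C_1}+1$. For $x\in A$ and every $j$, the proportion of blocks that are not $j$-good is at most $(2\sqrt{C_1}+1)2^{-j\alpha p}$. Consequently
\begin{equation}\label{eq:approx}
\|g_j(Fx)-x\|_p\le C_32^{-j\alpha}\qquad(x\in A,\ j\ge0).
\end{equation}

\emph{Summing the scales.} Let $\Pi_j$ be the radial retraction of $(\R^n,\|\cdot\|_p)$ onto the ball of radius $2C_32^{-j\alpha}$ about the origin. It is $2$-Lipschitz. Put
\[
g=g_0+\sum_{j\ge0}\Pi_j\circ(g_{j+1}-g_j).
\]
By \eqref{eq:approx}, the retractions have no effect at the points $Fx$ with $x\in A$. The series telescopes there, and $g(Fx)=x$. For arbitrary $u,u'$ with $\delta=\|u-u'\|_p\le1$,
\[
\|g(u)-g(u')\|_p\le C_4\sum_{j\ge0}\min\{2^{j(1-\alpha)}\delta,\ 2^{-j\alpha}\}\le C_5\delta^\alpha .
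\]
Truncating the coordinates of $g$ to $[0,1]$ preserves both properties. Since $C_5$ does not depend on $\mu$ or $n$, and the error probability tends to $0$, we get $\rho_2(\LIN)\le R$. \qed

\subsection{Proof of Theorem \ref{t:erg}}
The lower bound is proved in \cite[Section 9.1]{GS}. Let $s>\rdim(\mu)$, and let $H_j$ be the entropy rate of the process $(q_j(x_i))_i$ under $\mu$. By \cite[Theorem 9]{GK}, $\rdim(\mu)$ is the upper limit, as $m\to\infty$, of the entropy rate of $(\lfloor mx_i\rfloor)_i$ divided by $\log m$. Hence there is $C$ with $H_j\le sj+C-1$ for all $j$.

Given $J$, let $A_n$ be the set of $x\in[0,1]^n$ whose cube of level $j$ has $\mu_n$-measure at least $2^{-n(sj+C)}$ for every $j\le J$. The Shannon--McMillan theorem gives $\mu_n(A_n)\to1$, and $q_J(A_n)$ is $(s,C)$-thin by construction. Apply to this set Lemma \ref{l:borel}, with compressor $f\circ q_J$, or Lemma \ref{l:lin}, with $\nu=(q_J)_*\mu_n(\cdot\,|A_n)$. In either case the error obeys \eqref{eq:err} outside a set of measure tending to $0$, with $L$ independent of $J$. This yields every rate above $\alpha s$ in the Borel case and every rate above $\frac s{1-\alpha}$ in the linear case. \qed

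\section{Concluding remarks}\label{s:end}
For Borel compressors, Theorem \ref{t:borel} determines all four worst-case rates in the limit $L\to\infty$. We have not determined them for a fixed finite $L$, where Remark \ref{r:speed} gives an estimate. For linear compressors, Theorem \ref{t:lin} gives optimal bounds but does not cover $p=\infty$, and the bound by metric mean dimension is proved only for $p=2$.

\begin{problem}
For $p\ne2$, which $\alpha$ have the property that $\rho_1(\LIN)\le\frac1{1-\alpha}\mmd(\mS)$ for all subshifts $\mS$?
\end{problem}

\appendix
\section{Proof of Lemma \ref{l:spread}}\label{a:spread}
We use two published results.
\begin{itemize}
\item Kashin's theorem \cite{Ka}: there is $c=c(\eta)\in(0,1]$ such that every $\R^d$ has a subspace $V$, of codimension at most $\eta d/8$, on which $\|z\|_1\ge c\|z\|_2$.
\item The theorem of Marcus, Spielman and Srivastava \cite{MSS}: for $d\ge3$ and every $n'$ there is a $d$-regular bipartite multigraph, with $n'$ vertices on each side, whose second largest eigenvalue is at most $2\sqrt{d-1}$. By the expander mixing lemma, sets of $a$ and $a'$ vertices on opposite sides are then joined by at most $daa'/n'+2\sqrt{daa'}$ edges.
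\end{itemize}
Put $\beta=c^2/4$ and $\Lambda=(7/c)^{1/\gamma}$. Fix $d\ge8/\eta$ so large that $3/(\beta\sqrt d)\le\Lambda^{-2}$.

\emph{The local matrix.} Let $W$ have the rows $\mathbf 1/(2d)$ and $(\mathbf 1+w)/(2d)$, where $\mathbf 1=(1,\dots,1)\in\R^d$ and $w$ runs through an orthonormal basis of $V^\perp$. This matrix is admissible and has at most $\eta d/4$ rows. Its row space contains $V^\perp$, so $\operatorname{dist}(z,V)\le b|Wz|$ for some constant $b$.

Let $I$ be a set of at most $\beta d$ indices. For $z\in V$, the Cauchy--Schwarz inequality gives $c\|z\|_2\le\sqrt\beta\,\|z\|_2+\|z_{I^c}\|_2$, and so $|z|\le\frac2c|z_{I^c}|$. Applying this to the orthogonal projection onto $V$ of an arbitrary vector, we obtain
\begin{equation}\label{eq:local}
|z|\le\tfrac3c\big(|z_{I^c}|+b|Wz|\big)\qquad(z\in\R^d,\ \#I\le\beta d).
\end{equation}

\emph{The matrix $G$.} Let $n\ge d$, and take the multigraph above with $n'=\lceil n/d\rceil$. It has $dn'\le2n$ edges. Regard $v\in[-1,1]^n$ as a function on the edges by padding it with zeros. For a vertex $u$, let $v^u\in\R^d$ be its restriction to the edges at $u$. Define $Gv=(Wv^u)_u$. Then $G$ is admissible and has at most $2n'\cdot\eta d/4\le\eta n$ rows.

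\emph{Shrinking an exceptional set.} Put $\delta_0=\beta/\sqrt d$, and let $T$ be a set of $\delta dn'$ edges with $\delta\le\delta_0$. Call a vertex \emph{heavy} if it meets more than $\beta d$ edges of $T$. Each side has at most $\delta n'/\beta$ heavy vertices. So the set $T'$ of edges with two heavy endpoints satisfies
\[
\#T'\le\Big(\frac\delta{\beta^2}+\frac2{\beta\sqrt d}\Big)\#T\le\Lambda^{-2}\,\#T .
\]
Every edge outside $T'$ has an endpoint that is not heavy. Square \eqref{eq:local} and sum over such vertices, with $I$ the set of edges of $T$ at the vertex. This gives
\[
|v_{(T')^c}|^2\le\frac{18}{c^2}\big(2|v_{T^c}|^2+b^2|Gv|^2\big).
\]
Hence the quantity $\tau(T)=|v_{T^c}|+b|Gv|$ satisfies $\tau(T')\le\frac7c\tau(T)=\Lambda^\gamma\tau(T)$.

\emph{Iteration.} We may assume that $a=\|v\|_{1/2}+n^{-1/2}|Gv|$ lies in $(0,1]$, since otherwise the lemma is trivial. Let $T_0=\{i:|v_i|>\delta_0^{-2}\|v\|_{1/2}\}$. Markov's inequality gives $\#T_0\le\delta_0n$. Also $\tau(T_0)\le b'a\sqrt n$, where $b'=\max\{\delta_0^{-2},b\}$. After $h$ shrinking steps we reach a set $T_h$ with $\#T_h\le\Lambda^{-2h}n$ and $\tau(T_h)\le\Lambda^{\gamma h}b'a\sqrt n$. Since $\|v\|_\infty\le1$,
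\[
\|v\|_2\le\Lambda^{-h}+b'\Lambda^{\gamma h}a .
\]
Choosing $h\ge0$ with $\Lambda^{-h-1}<a\le\Lambda^{-h}$ gives $\|v\|_2\le(\Lambda+b')a^{1-\gamma}$. \qed

\section{Examples -- calculations}\label{a:ex}
\subsection{Example \ref{e:four}}
All three sets are shift-invariant and compact in the supremum norm on $[0,1]^\Z$. They are therefore subshifts, and at each scale the covering numbers of $\pi_n(\mS)$ are bounded in $n$. So $D_1=0$. By Proposition \ref{p:chain}, and since $D_4\le1$, it suffices to check the following.

(i) Let $\mu$ be the law of $\sum_mz^{(m)}$, where the $z^{(m)}$ are independent and uniform on $P_m$. This measure is invariant. The vector $\pi_n(z^{(n)})$ is uniform on $[0,2^{-n}]^n$, so $\mu_n$ is absolutely continuous. Every set of positive $\mu_n$-measure thus has box dimension $n$. Hence $R_B(\mu)=1$ and $D_2=1$.

(ii) Given $\mu$ and $\eps$, some finite union $P_1\cup\dots\cup P_M$ has measure at least $1-\eps$. Its image under $\pi_n$ has box dimension at most $M$ for all $n$, so $D_2=0$. On the other hand, a set that has positive $\mu_n$-measure for the uniform measure $\mu$ on $P_n$ has box dimension $n$. So $D_3=1$.

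(iii) All points are periodic, so $\mS_0=\mS$. Since $\pi_n(\mS)\supset[0,2^{-n}]^n$, we get $D_4=1$. Let $B$ be the union of the sets $\pi_n(P'_m)$ with $m\le n^{2/3}$. It is compact, contains $0$ and has box dimension at most $n^{2/3}$. Along an orbit in $P'_m$ with $m>n^{2/3}$, the frequency of nonzero words of length $n$ is at most $(n+m)/m^2\le2n^{-1/3}$. Every invariant measure is a mixture of measures on periodic orbits, so $\mu_n(B)\ge1-2n^{-1/3}$ for all $\mu\in\Inv$. Hence $D_3=0$.

\subsection{Example \ref{e:sharp}}
The set $E$ is compact. For small $\delta$, its part in $[0,\delta^\alpha]$ is covered by $\delta^{\alpha-1}+1$ intervals of length $\delta$. The remaining points belong to the grids with $r_j>\delta^\alpha$. These have $j<\log\frac1\delta$ and at most $1+j\delta^{\alpha-1}$ points each. So $\udim E\le1-\alpha$. Since $\pi_{\ell N}(\mS)$ is contained in finitely many copies of $E^{\ell K}$, we get $\mbd(\mS)\le(1-\alpha)K/N$.

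We show that $\rho_1(\LIN)\ge K/N$ for all $p<\infty$. Both parts of Theorem \ref{t:lin} then force all the asserted equalities.

Fix $L$ and $R<K/N$. Choose a phase $\omega$ uniformly in $\Z/N\Z$, and call the positions congruent to $\omega+1,\dots,\omega+K$ \emph{active}. Let the $U_i$ be independent and uniform on $[0,r_j]$ at the active positions, and zero elsewhere. The law $\mu$ of $X_i=\delta_j\lfloor U_i/\delta_j\rfloor$ belongs to $\Inv$. We claim that $\rr^{L^p}_{\LIN-\mH^p_{L,\alpha}}(\mu,\delta_j)\ge R$ if $j$ is large.

Otherwise, for all large $n$ there is a code $(F,g)$ with $k\le Rn$ and $L^p$ error at most $\delta_j$. Restrict $U$ and $X$ to $n$ coordinates, and condition on a phase for which $\E\|X-g(FX)\|_p\le\delta_j$. A linear map between unit cubes is admissible, so $\|FU-FX\|_p\le\delta_j$. Hence
\[
\E\|U-g(FU)\|_1\le2\delta_j+L\delta_j^\alpha\le(2+L)\,r_j\,j^{-\alpha}.
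\]
There are $m=Kn/N+O(1)$ active positions. Let $V$ be the restriction of $U/r_j$ to them, so that $V$ is uniform on $[0,1]^m$. Let $\widehat V$ be the corresponding restriction of $g(FU)/r_j$, truncated to $[0,1]^m$. For large $n$,
\[
\E\|V-\widehat V\|_2^2\le\E\|V-\widehat V\|_1\le\tau^2/2,\qquad\text{where }\tau^2=4(2+L)\tfrac NK\,j^{-\alpha}.
\]
So the set $\Omega=\{V\in[0,1]^m:|V-\widehat V|\le\tau\sqrt m\}$ has volume at least $\frac12$.

The map $V\mapsto\widehat V$ is constant on the cosets of a subspace of codimension $k'\le k$. Each coset meets $\Omega$ inside a ball of radius $\tau\sqrt m$, and the projection of $\Omega$ to the orthogonal complement lies in a ball of radius $\sqrt m$. An $a$-dimensional ball of radius $\sqrt m$ has volume $(\pi m)^{a/2}/\Gamma(1+a/2)\le e^{\pi m}$. If $\tau\le1$, Fubini's theorem therefore gives
\[
\tfrac12\le e^{2\pi m}\tau^{m-k}.
\]
Here $m-k\ge(1-RN/K-o(1))m$. If $j$ is so large that $\tau^{1-RN/K}<e^{-2\pi}$, the right side tends to $0$ as $n\to\infty$, which is a contradiction. This proves the claim, and so $\rho_1(\LIN)\ge K/N$.

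\end{document}
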